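\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{sp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Gaussian confinement of Coulomb systems]{Gaussian confinement of Coulomb systems\\ in a homogeneous magnetic field}
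\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the bound states of a molecule, with any number of electrons and with clamped nuclei in arbitrary position, decay like a Gaussian across a homogeneous magnetic field, at exactly the rate of the lowest Landau level. For arbitrary masses and charges, we obtain Gaussian bounds on the resolvent, the propagator and the bound states in terms of the transport distance between charge distributions.
\end{abstract}

\maketitle

\section{Introduction}

A magnetic field confines a charged particle in the directions perpendicular to it. The Gaussian profile of the Landau orbitals expresses this confinement, and it underlies the description of atoms and molecules in strong fields~\cite{Lai}. This article deals with the question of whether the Gaussian profile survives the Coulomb interaction between the particles.

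\medskip

Consider $N$ particles with masses $m_j>0$, charges $q_j\neq0$ and positions $\x_j=(x_j,y_j,z_j)\in\R^3$, together with $K\geq0$ clamped nuclei with charges $Z_k\in\R$ at points $\mathbf R_k$. The magnetic field is $(0,0,b)$ with $b>0$. The Hamiltonian is
\begin{equation}\label{eq.H}
H=\sum_{j=1}^N\frac{\pi_j^2}{2m_j}+V\,,\qquad
V=\sum_{i<j}\frac{q_iq_j}{|\x_i-\x_j|}+\sum_{j,k}\frac{q_jZ_k}{|\x_j-\mathbf R_k|}\,,
\end{equation}
where $\pi_j=-i\nabla_j-q_jA(\x_j)$ and $A(x,y,z)=\frac b2(-y,x,0)$. For a configuration $X=(\x_1,\dots,\x_N)$, we write
\[
\rho_j=(x_j,y_j)\,,\qquad r_j=|\rho_j|\,,\qquad |r|^2=r_1^2+\dots+r_N^2\,.
\]

To account for statistics, we fix an orthogonal projection $\mathsf S$ which is a linear combination of permutations of identical particles. We regard $H$ as an operator on $\Hi=\mathsf SL^2(\R^{3N})$, and we extend bounded operators on $\Hi$ by zero to $\Hi^\perp$. This covers electrons with spin: when the number of spins up is fixed, the Zeeman term is a constant and $\mathsf S$ antisymmetrizes two groups of variables. A \emph{bound state} is a non-zero eigenfunction for an isolated eigenvalue of finite multiplicity.

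\medskip

The spectral theory of~\eqref{eq.H} was founded by Avron, Herbst and Simon~\cite{AHS1,AHS2,AHS3}. Bound states decay exponentially, by the argument of Combes and Thomas~\cite{CT}. Gaussian decay is known in axially symmetric situations, and for one particle in a potential which is suitably analytic at infinity. We know of no Gaussian bound outside these cases, even for two electrons and two nuclei on an axis tilted with respect to the field. We prove such bounds for all Coulomb systems.

\subsection{Statement of the results}

The first result gives the exact Gaussian rate for molecules.

\begin{theorem}\label{thm.rate}
Let $m_j=\frac12$ and $q_j=-1$ for all $j$, and let the nuclei be arbitrary.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\psi$ is a bound state of $H$, then $e^{s|r|^2}\psi\in L^2\cap L^\infty$ for all $s<b/4$.
\item If $\psi\neq0$ is any eigenfunction of $H$, then $e^{s|r|^2}\psi\notin L^2$ for all $s>b/4$.
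\end{enumerate}
\end{theorem}

Thus the rate does not depend on $N$, on the nuclei, or on the distance from the eigenvalue to the essential spectrum.

When charges of both signs move, neutral clusters can travel across the field~\cite{AHS2,GL96}. What the field confines is then the charge. To measure this, let $\mu_X=\sum_jq_j\delta_{\rho_j}$ be the transverse charge distribution. For a finitely supported measure $\nu$ on $\R^2$ with total mass zero, the Kantorovich norm is
\[
\|\nu\|_*=\sup\Big\{\int\varphi\,d\nu\ :\ \varphi\text{ is $1$-Lipschitz}\Big\}\,.
\]
We set
\[
\W(X,X')=\|\mu_X-\mu_{X'}\|_*\,.
\]
For electrons, $\W(X,X')$ is the minimum of $\sum_j|\rho_j-\rho'_{\sigma(j)}|$ over the permutations $\sigma$. Let $\one_X$ be the indicator function of the cylinder
\[
\{Y\in\R^{3N}:\ |\rho_j(Y)-\rho_j(X)|\leq1\text{ for all }j\}\,.
\]
By the \emph{data} we mean $N$, $K$, $b$, and the numbers $m_j$, $q_j$, $Z_k$. The positions of the nuclei are not part of the data.

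\begin{theorem}\label{thm.transport}
The following estimates hold for all $X,X'\in\R^{3N}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $E\in\mathbb C\setminus\spec(H)$,
\[
\|\one_X(H-E)^{-1}\one_{X'}\|\leq Ce^{-c\,\W(X,X')^2}\,,
\]
where $C,c>0$ depend only on the data and on an upper bound for $|E|+\dist(E,\spec(H))^{-1}$.
\item For $t\in\R$,
\[
\|\one_Xe^{-itH}e^{-H}\one_{X'}\|\leq C\exp\Big(-c\,\frac{\W(X,X')^2}{1+|t|}\Big)\,,
\]
where $C,c>0$ depend only on the data.
\end{enumerate}
\end{theorem}

In (ii), the factor $e^{-H}$ is an energy cutoff. The estimate is a diffusive upper bound on the transport of charge across the field, and it requires no assumption on neutral subsystems or thresholds.

The last result concerns bound states of general systems, including neutral atoms and molecules whose nuclei move. Suppose that $K=0$ and $\sum q_j=0$. The magnetic translations
\[
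\tau_au(X)=e^{-i\sum_jq_jA(a)\cdot\x_j}\,u(\x_1+a,\dots,\x_N+a)\,,\qquad a\in\R^3\,,
\]
then form an abelian group which commutes with $V$ and with the $\pi_j$; see~\cite{AHS2}. For $\mathbf k\in\R^3$, let $\Hi_{\mathbf k}$ be the space of functions $u$ such that $\mathsf Su=u$, $\tau_au=e^{i\mathbf k\cdot a}u$ for all $a$, and $|u|\in L^2(\R^{3N}/\R^3)$. Formula~\eqref{eq.H} defines on $\Hi_{\mathbf k}$ the Hamiltonian $H_{\mathbf k}$ at pseudomomentum $\mathbf k$.

\begin{theorem}\label{thm.bound}
Let $\psi$ be a bound state of $H$ or, if $K=0$ and $\sum q_j=0$, of $H_{\mathbf k}$. There exist $C,c>0$ such that, for almost every $X$,
\[
|\psi(X)|\leq Ce^{-c\,\W(X,0)^2}\,.
\]
\end{theorem}

\begin{remark}
The function $\W(\cdot,0)$ is continuous and homogeneous of degree one in $(\rho_1,\dots,\rho_N)$. It vanishes exactly when, on each field line other than the $z$-axis, the total charge of the particles is zero. Hence, if no non-empty set of particles is neutral, $\W(X,0)\geq c|r|$ and the decay is Gaussian in all the transverse variables.
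\end{remark}

We do not determine the best constants in Theorems~\ref{thm.transport} and~\ref{thm.bound}, and our upper bounds do not cover embedded eigenvalues.

\subsection{The limits of weights in position space}

In the setting of Theorem~\ref{thm.rate}, an eigenfunction satisfies Agmon's identity~\cite{Agmon}
\begin{equation}\label{eq.agmon}
\langle e^\phi\psi,(H-E)e^\phi\psi\rangle=\big\||\nabla\phi|e^\phi\psi\big\|^2
\end{equation}
for every bounded Lipschitz function $\phi$. A Gaussian weight costs $|\nabla\phi|^2\sim|r|^2$.

If all the nuclei lie on the $z$-axis, the total angular momentum can be fixed. The kinetic energy is then $-\Delta+b^2|r|^2/4$ up to a constant, and it pays this cost. Without the symmetry, there are states of bounded energy arbitrarily far from the axis, and the argument gives only exponential decay.

The obstruction is real. Already for one particle in the plane, Erd\H os~\cite{Erdos} showed that Gaussian decay requires, in general, nearly as much as analyticity of the potential in the angular variable. For $N\geq2$, the potential $V$ is singular along the collision planes, and these extend to infinity.

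\subsection{Related results}

Erd\H os~\cite{Erdos} proved Gaussian decay in the plane, below the essential spectrum, for potentials analytic in the angle. His theorem was extended by Nakamura~\cite{Nakamura} and Sordoni~\cite{Sordoni}. Without analyticity, Cornean and Nenciu~\cite{CN} obtained decay faster than any exponential in the plane. These are one-particle results. For $N$ particles, the different roles of charged and neutral clusters are central to the scattering theory of G\'erard and \L aba~\cite{GL96,GL02}.

Our proofs use the following earlier ideas. Hunziker~\cite{Hunziker} observed that Coulomb potentials depend analytically on Lipschitz distortions of space. The passage from an analytic family of operators to decay is due to O'Connor~\cite{OConnor} and to Combes and Thomas~\cite{CT}. Weights depending on momenta are used for magnetic operators in~\cite{Nakamura,Sordoni,GRV}. As in the work of Guedes Bonthonneau, Raymond and V\~u Ng\d{o}c~\cite{GRV} on analytic magnetic wells, Section~\ref{sec.upper} treats separately the region where the kinetic energy dominates the weight and the region where it does not. The lower bound uses the virial method of Froese and Herbst~\cite{FH}.

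\subsection{Organization and strategy}

In Section~\ref{sec.dist}, we construct two kinds of flows on the configuration space, shears and twists. They preserve the magnetic $2$-form and every collision plane. The first property cancels the large terms in the conjugated kinetic energy, and the second makes the conjugated potential analytic. Both flows can therefore be run for a small imaginary time, although their generators grow at least quadratically.

In Section~\ref{sec.transport}, we place a shear in an empty slab that a net charge has to cross, and we prove Theorems~\ref{thm.transport} and~\ref{thm.bound}. The slab is provided by Appendix~\ref{sec.A}. In Section~\ref{sec.upper}, we rotate each electron by an imaginary angle proportional to $\log r_j$. The logarithm compensates for the smallness of the imaginary time and gives the constant $b/4$. Section~\ref{sec.lower} shows that no eigenfunction decays faster.

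\section{Analytic distortions}\label{sec.dist}

Throughout the article, $\chi$ is a fixed smooth non-decreasing function, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,+\infty)$. We write $D=-i\partial$. Sections~\ref{sec.forms} and~\ref{sec.cont} apply without change to $H_{\mathbf k}$, the integrals being taken over $\R^{3N}/\R^3$.

\subsection{Quadratic forms}\label{sec.forms}

Let $T[u]=\sum_j\|\pi_ju\|^2/2m_j$ and $\Q=\{u\in\Hi:T[u]<\infty\}$. Set
\[
V^\sharp=\sum_{i<j}|\x_i-\x_j|^{-1}+\sum_{j,k}|\x_j-\mathbf R_k|^{-1}\,.
\]
The diamagnetic inequality $|\nabla_j|u||\leq|\pi_ju|$ and Hardy's inequality give
\begin{equation}\label{eq.hardy}
\|V^\sharp u\|\leq C\,T[u]^{1/2}\,,\qquad\int V^\sharp|u|^2\leq C\|u\|\,T[u]^{1/2}\,.
\end{equation}
Thus the form $\h$ of $H$ is closed on $\Q$. Moreover, for some $\lambda_0$ depending only on the data, $\Lambda=H+\lambda_0$ satisfies
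\begin{equation}\label{eq.coercive}
\|\Lambda^{1/2}u\|^2\geq\tfrac12T[u]+\|u\|^2\,.
\end{equation}

We will also use the subsolution estimate: if $\psi\in H^1_{\mathrm{loc}}(\R^{3N})$ solves $H\psi=E\psi$ in the sense of distributions, then
\begin{equation}\label{eq.sub}
\|\psi\|_{L^\infty(B(X,1/2))}\leq C\|\psi\|_{L^2(B(X,1))}\,,
\end{equation}
with $C$ independent of $X$. Indeed, by Kato's inequality, $|\psi|$ is a subsolution of the equation without magnetic field, and $V$ belongs to the Kato class; see~\cite{AS,HK}.

\subsection{Continuation of functions of the Hamiltonian}\label{sec.cont}

\begin{definition}
An \emph{analytic distortion} with constants $(\theta_0,C_0)$ is a group $(U_\theta)_{\theta\in\R}$ of unitary operators on $\Hi$, preserving $\Q$, with the following property. For $u,w\in\Q$, the function
\[
\h_\theta(u,w)=\h(U_{-\theta}u,U_{-\theta}w)
\]
extends holomorphically to the disc $|\theta|<\theta_0$, where it is bounded by $C_0\|\Lambda^{1/2}u\|\|\Lambda^{1/2}w\|$.
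\end{definition}

\begin{lemma}\label{lem.cont}
Let $(U_\theta)$ be an analytic distortion, and let $\mathcal A$ be one of the following operators:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(H-E)^{-1}$, where $E\notin\spec(H)$;
\item the spectral projection $\Pi$ of an isolated eigenvalue $E$;
\item $e^{-(1+it)H}$, where $t\in\R$.
\end{enumerate}
Then $U_\theta\mathcal AU_{-\theta}$ extends holomorphically to a disc $|\theta|<2\varepsilon$, with norm at most $C$. In cases \textup{(a)} and \textup{(b)}, $\varepsilon$ and $C$ depend only on $\theta_0$, $C_0$, $\lambda_0$ and an upper bound for $|E|+\dist(E,\spec(H)\setminus\{E\})^{-1}$. In case \textup{(c)}, $C=e^{\lambda_0}$ and $\varepsilon=c/(1+|t|)$, where $c>0$ depends only on $\theta_0$ and $C_0$.
\end{lemma}

\begin{proof}
We can write $\h_\theta-\h=\langle B_\theta\Lambda^{1/2}\cdot,\Lambda^{1/2}\cdot\rangle$, where $B_\theta$ is a holomorphic family of bounded operators. By the Schwarz lemma, $\|B_\theta\|\leq C_1|\theta|$ with $C_1=2C_0/\theta_0$.

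In case (a), let $J=\Lambda(H-E)^{-1}$, so that
\[
\|J\|\leq1+|E+\lambda_0|\,\dist(E,\spec(H))^{-1}\,.
\]
For real $\theta$ with $|\theta|<\theta_0$ and $C_1|\theta|\|J\|<\frac12$, we have
\[
U_\theta(H-E)^{-1}U_{-\theta}=\Lambda^{-1/2}(1+JB_\theta)^{-1}J\Lambda^{-1/2}\,.
\]
The right-hand side is holomorphic and bounded by $2\|J\|$ for complex $\theta$ satisfying the same conditions. Case (b) follows by integration over a circle around $E$.

In case (c), let $|\theta|<\theta_0$ and $C_1|\theta|(1+|t|)<\frac12$. The form $(1+it)(\h_\theta+\lambda_0)$ is bounded on $\Q$, and
\[
\Re\big((1+it)(\h_\theta+\lambda_0)(u,u)\big)\geq\tfrac12\|\Lambda^{1/2}u\|^2\,.
\]
These forms are therefore closed and sectorial, and they define a holomorphic family of type (B) of maximal accretive operators. The corresponding semigroups are contractions and depend holomorphically on $\theta$; see~\cite[Theorems VII.4.2 and IX.2.6]{Kato}. For real $\theta$, the semigroup at time $1$ equals $U_\theta e^{-(1+it)(H+\lambda_0)}U_{-\theta}$.
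\end{proof}

\subsection{Shears}

Here we use the gauge $A=(0,bx,0)$, so that
\[
\pi_j=(D_{x_j},\pi_j^y,D_{z_j})\,,\qquad\pi_j^y=D_{y_j}-q_jbx_j\,.
\]
The change of gauge is the multiplication by a function of modulus one and commutes with $\mathsf S$. It affects none of our statements.

Let $F$ be a smooth real function of $x=(x_1,\dots,x_N)$, invariant under the permutations of identical particles, and let $f_j=q_j^{-1}\partial_{x_j}F$. We define
\begin{equation}\label{eq.shear}
U_\theta u(x,y,z)=e^{i\theta b(F(x)-x\cdot\nabla F(x))}\,u(x,y+\theta f(x),z)\,.
\end{equation}
This unitary group commutes with $\mathsf S$. Its generator is
\[
G=\sum_jf_j(x)\pi_j^y+bF(x)\,.
\]

\begin{proposition}\label{prop.shear}
Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\partial_{x_k}f_j|\leq M$ for all $j,k$;
\item $f_i(x)=f_j(x)$ whenever $x_i=x_j$;
\item $f_j(x)=0$ whenever $x_j$ is the first coordinate of a nucleus.
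\end{enumerate}
Then~\eqref{eq.shear} is an analytic distortion, with constants depending only on $M$ and the data. If $K=0$, $\sum q_j=0$, and $F$ depends only on the differences $x_i-x_j$, the same holds for $H_{\mathbf k}$.
\end{proposition}

\begin{proof}
The operator $U_\theta$ commutes with $\pi_j^y$ and $D_{z_j}$. Moreover,
\[
[\partial_{x_k},G]=\sum_j(\partial_{x_k}f_j)\pi_j^y-bq_kf_k+b\,\partial_{x_k}F=\sum_j(\partial_{x_k}f_j)\pi_j^y\,,
\]
and this operator commutes with $G$. Hence
\[
U_\theta D_{x_k}U_{-\theta}=D_{x_k}-\theta\sum_j(\partial_{x_k}f_j)\pi_j^y\,.
\]
By (i), $U_\theta$ preserves $\Q$. The kinetic part of $\h_\theta(u,w)$ is a polynomial of degree two in $\theta$, with coefficients bounded by $C\,T[u]^{1/2}T[w]^{1/2}$.

The potential becomes $V_\theta=V(x,y+\theta f(x),z)$. Let $d$ be one of the distances that appear in $V$. Its square is replaced by
\[
d_\theta^2=d^2+2\theta\alpha\beta+\theta^2\beta^2\,.
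\]
Here $\alpha$ is the difference of the second coordinates, $\beta=f_i-f_j$ for two particles, and $\beta=f_j$ for a particle and a nucleus. We have $|\alpha|\leq d$, and (i)--(iii) give $|\beta|\leq2Md$. For complex $\theta$ with $M|\theta|\leq\frac1{10}$, it follows that $|d_\theta^2-d^2|\leq d^2/2$. With the principal square root, $V_\theta$ is then holomorphic in $\theta$ and $|V_\theta|\leq CV^\sharp$. We conclude with~\eqref{eq.hardy}, \eqref{eq.coercive} and dominated convergence.

In the last case of the statement, $\sum_jq_jf_j=\sum_j\partial_{x_j}F=0$. So the shear preserves $\sum_jq_jy_j$, and both $f$ and the phase in~\eqref{eq.shear} are translation invariant. Thus $U_\theta$ commutes with the $\tau_a$ and acts unitarily on $\Hi_{\mathbf k}$. The rest of the proof is unchanged.
\end{proof}

No bound on $F$ or on $\nabla F$ was needed. This is what allows weights of size $\ell^2$ on regions of size $\ell$.

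\subsection{The logarithmic twist}\label{sec.twist}

We now consider the setting of Theorem~\ref{thm.rate}, in the symmetric gauge. The reflection $y\mapsto-y$ reverses the field, so we may assume that $\pi_j=-i\nabla_j-A(\x_j)$. In cylindrical coordinates $(r_j,\varphi_j,z_j)$,
\begin{equation}\label{eq.polar}
T[u]=\sum_j\big(\|D_{r_j}u\|^2+\|v_ju\|^2+\|D_{z_j}u\|^2\big)\,,\qquad v_j=\frac{L_j}{r_j}-\frac{br_j}2\,,
\end{equation}
where $L_j=D_{\varphi_j}$.

Let $R_0\geq1$ be larger than the distance from each nucleus to the $z$-axis. Choose a smooth non-decreasing function $f$ on $[0,+\infty)$ which vanishes on $[0,R_0]$ and equals $\log r$ for large $r$. Set $M=\sup_r rf'(r)$ and
\begin{equation}\label{eq.G}
g(r)=\frac b2\int_0^r\sigma^2f'(\sigma)\,d\sigma\,,\qquad G=\sum_j\big(f(r_j)L_j-g(r_j)\big)\,.
\end{equation}
After expansion in Fourier series in the angles, $G$ is the multiplication by a real function of $(r,L)\in(0,+\infty)^N\times\Z^N$. It is thus self-adjoint, and it commutes with $\mathsf S$. The operator $U_\theta=e^{i\theta G}$ replaces each $\varphi_j$ by $\varphi_j+\theta f(r_j)$ and multiplies by $e^{-i\theta\sum g(r_j)}$.

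\begin{proposition}\label{prop.twist}
The group $e^{i\theta G}$ is an analytic distortion.
\end{proposition}

\begin{proof}
The operator $U_\theta$ commutes with $v_j$ and $D_{z_j}$. By the choice of $g$,
\[
U_\theta D_{r_j}U_{-\theta}=D_{r_j}-\theta\big(f'(r_j)L_j-g'(r_j)\big)=D_{r_j}-\theta\,r_jf'(r_j)\,v_j\,.
\]
Since $rf'$ is bounded, the kinetic part is treated as in Proposition~\ref{prop.shear}.

For the potential, consider two points $(r,\varphi,z)$ and $(r',\varphi',z')$. The second one may be a nucleus, since then $f(r')=0$. If $rr'=0$, their distance $d$ does not change. Otherwise, set
\[
\alpha=\varphi-\varphi'\,,\qquad\omega=\theta\big(f(r)-f(r')\big)\,,\qquad\sigma=|\log(r/r')|\,.
\]
Then
\begin{align*}
d^2&=(r-r')^2+4rr'\sin^2(\alpha/2)+(z-z')^2\,,\\
d_\theta^2-d^2&=2rr'\big((1-\cos\omega)\cos\alpha+\sin\omega\sin\alpha\big)\,.
\end{align*}
Let $\theta$ be complex, with $\delta=M|\theta|\leq\frac16$. We have $|\omega|\leq\delta\sigma$, and a comparison of power series gives
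\begin{align*}
|1-\cos\omega|&\leq\delta^2(\cosh\sigma-1)=\delta^2\,\frac{(r-r')^2}{2rr'}\,,\\
|\sin\omega|&\leq2\delta\sinh(\sigma/2)=\delta\,\frac{|r-r'|}{\sqrt{rr'}}\,.
\end{align*}
Since $|r-r'|\leq d$ and $\sqrt{rr'}\,|\sin\alpha|\leq d$, we get
\[
|d_\theta^2-d^2|\leq(\delta^2+2\delta)d^2\leq d^2/2\,.
\]
We conclude as in Proposition~\ref{prop.shear}.
\end{proof}

\section{Decay in the transport distance}\label{sec.transport}

Let $q_*$ be the smallest non-zero value of $|\sum_j\epsilon_jq_j|$ with $\epsilon_j\in\{-1,0,1\}$.

\subsection{Resolvent and propagator}

Theorem~\ref{thm.transport} follows from the next proposition.

\begin{proposition}\label{prop.slab}
Let $\mathcal A$ be one of the operators of Lemma~\ref{lem.cont}. Let $\varepsilon\leq1$ and $C$ be constants given by that lemma for all the shears of Proposition~\ref{prop.shear} with $M=\|\chi''\|_\infty$. There exist $C',c'>0$, depending only on the data, such that
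\[
\|\one_X\mathcal A\one_{X'}\|\leq CC'e^{-c'\varepsilon\W(X,X')^2}\,.
\]
\end{proposition}

\begin{proof}
We may assume that $\W(X,X')>0$. Apply Lemma~\ref{lem.cluster} to $\nu=\mu_X-\mu_{X'}$, with $n=2N$. After a rotation about the $z$-axis, the vector $e$ of that lemma is $(1,0)$. The rotation moves the nuclei, but it changes neither the data nor the spectrum.

The classes project into disjoint intervals of the $x$-axis, separated by gaps of length at least $c\,\W(X,X')$. Consider the rightmost class with non-zero charge. Since $\nu$ has total mass zero, there is another class to its left. The first coordinates of the nuclei cut the gap immediately to its left into at most $K+1$ intervals. Let $(a,a+\ell)$ be the longest one. It contains the first coordinate of no nucleus and of no particle of $X$ or $X'$. Denote by $Q$ and $Q'$ the charges of $X$ and $X'$ in $\{x\geq a+\ell\}$. Then
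\[
\ell\geq\frac{c\,\W(X,X')}{K+1}\,,\qquad|Q-Q'|\geq q_*\,.
\]

If $\ell<3$, the claim follows from $\|\mathcal A\|\leq C$. If $\ell\geq3$, take
\[
F(x)=\ell^2\sum_jq_j\,\chi\Big(\frac{x_j-a}\ell\Big)\,,\qquad f_j(x)=\ell\,\chi'\Big(\frac{x_j-a}\ell\Big)\,.
\]
Proposition~\ref{prop.shear} applies with $M=\|\chi''\|_\infty$. On the cylinder around $X$, we have $\nabla F=0$ and $F=\ell^2Q$. Hence $\one_XU_\theta=e^{i\theta b\ell^2Q}\one_X$, and similarly for $X'$. For real $\theta$, we obtain
\begin{equation}\label{eq.phase}
\one_X\,U_\theta\mathcal AU_{-\theta}\,\one_{X'}=e^{i\theta b\ell^2(Q-Q')}\,\one_X\mathcal A\one_{X'}\,.
\end{equation}
Both sides extend holomorphically to $|\theta|<2\varepsilon$, where the left-hand side has norm at most $C$. Taking $\theta=\pm i\varepsilon$ with the appropriate sign gives
\[
\|\one_X\mathcal A\one_{X'}\|\leq Ce^{-\varepsilon bq_*\ell^2}\,.\qedhere
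\]
\end{proof}

\subsection{Bound states}

\begin{proof}[Proof of Theorem~\ref{thm.bound} for $H$]
Let $\Pi$ be the spectral projection of the eigenvalue, and let $\Omega=\{\max_jr_j\leq R\}$. Since $\Pi$ has finite rank, $\Pi\one_\Omega\Pi$ is invertible on the range of $\Pi$ when $R$ is large. So $\psi=\Pi\one_\Omega w$ for some $w\in\Hi$.

The set $\Omega$ is covered by finitely many cylinders, whose centers $X'$ satisfy $\W(X,X')\geq\W(X,0)-C$ for all $X$. Proposition~\ref{prop.slab} gives $\|\one_X\psi\|\leq Ce^{-c\W(X,0)^2}$, and we apply~\eqref{eq.sub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.bound} for $H_{\mathbf k}$]
In the same way, $\psi=\Pi\one_\Omega w$ with $w\in\Hi_{\mathbf k}$, where now $\Omega=\{\max_{i,j}|\rho_i-\rho_j|\leq R\}$.

We have $\W(X,0)=\|\mu_X\|_*$. Since $\psi$ is bounded by~\eqref{eq.sub}, we may assume that this number is large. Apply Lemma~\ref{lem.cluster} to $\mu_X$, so that $\ell\geq c\,\W(X,0)\geq\max(20,2R)$, and rotate so that $e=(1,0)$. The rotation replaces $H_{\mathbf k}$ by a unitarily equivalent operator of the same form.

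Let $\chi_0$ be a fixed smooth even function, equal to $1$ on $[-\frac35,\frac35]$ and to $0$ outside $(-\frac45,\frac45)$. Take
\[
F(x)=\ell^2\sum_{i,j}q_iq_j\,\chi_0\Big(\frac{x_j-x_i}\ell\Big)\,,\qquad
f_j(x)=2\ell\sum_iq_i\,\chi_0'\Big(\frac{x_j-x_i}\ell\Big)\,.
\]
Proposition~\ref{prop.shear} applies to $H_{\mathbf k}$, with $M$ independent of $\ell$.

On $\Omega$, we have $\nabla F=0$ and $F=\ell^2(\sum q_j)^2=0$. Let $\Omega_X$ be the union of the images of $B(X,1)$ under simultaneous translations of all the particles. On $\Omega_X$, the differences $x_i-x_j$ are within $2$ of their values at $X$. Hence $\nabla F=0$ on $\Omega_X$, and $F$ is equal there to the constant
\[
\ell^2\sum_{I}\Big(\sum_{j\in I}q_j\Big)^2\geq\ell^2q_*^2\,,
\]
where $I$ runs over the classes. The argument of~\eqref{eq.phase} gives
\[
\|\one_{\Omega_X}\Pi\one_\Omega\|\leq Ce^{-\varepsilon bq_*^2\ell^2}\,.
\]
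Since $\|\psi\|_{L^2(B(X,1))}\leq C\|\one_{\Omega_X}\psi\|_{L^2(\R^{3N}/\R^3)}$, we conclude with~\eqref{eq.sub}.
\end{proof}

\section{Agmon estimates with the Landau rate}\label{sec.upper}

In this section, we prove Theorem~\ref{thm.rate}\,(i). We keep the notation of Section~\ref{sec.twist}, and $\psi$ is a bound state with eigenvalue $E$ and spectral projection $\Pi$.

\subsection{A weight depending on the angular momenta}

\begin{lemma}\label{lem.weight}
There exists $\varepsilon>0$ such that $e^{\varepsilon G}\psi\in L^2$.
\end{lemma}

\begin{proof}
For large $R$, the operator $\Pi\one_{|G|\leq R}\Pi$ is invertible on the range of $\Pi$. Hence $\psi=\Pi w$ with $w=\one_{|G|\leq R}w$. For every $n$ and every real $\theta$,
\[
\one_{|G|\leq n}\,e^{i\theta G}\psi=\one_{|G|\leq n}\,(U_\theta\Pi U_{-\theta})\,e^{i\theta G}w\,.
\]
By Proposition~\ref{prop.twist} and Lemma~\ref{lem.cont}, both sides extend holomorphically to $|\theta|<2\varepsilon$. At $\theta=-i\varepsilon$, we get $\|\one_{|G|\leq n}e^{\varepsilon G}\psi\|\leq Ce^{\varepsilon R}\|w\|$. It remains to let $n\to\infty$.
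\end{proof}

The weight $G$ is not positive everywhere. We now show that it is much larger than $|r|^2$ wherever the kinetic energy is too small for~\eqref{eq.agmon} to be useful. We regard $G$ and $|v|=(\sum_jv_j^2)^{1/2}$ as functions of $(r,L)$.

\begin{lemma}\label{lem.region}
Let $0<\gamma'<1$ and $C'>0$, and set
\[
\mathcal B=\{(r,L):\ |v|\leq\gamma'b|r|/2+C'\}\,.
\]
For every $\lambda>0$, there exists $C_\lambda$ such that $G\geq\lambda|r|^2-C_\lambda$ on $\mathcal B$.
\end{lemma}

\begin{proof}
Since $L_j=br_j^2/2+r_jv_j$,
\[
G=\frac b2\sum_jf(r_j)r_j^2+\sum_jf(r_j)r_jv_j-\sum_jg(r_j)\,.
\]
We have $0\leq f(r_j)\leq f(|r|)$ and $g(r_j)\leq Mbr_j^2/4$. Moreover,
\[
r_j^2\big(f(|r|)-f(r_j)\big)\leq Mr_j^2\log(|r|/r_j)\leq M|r|^2\,.
\]
By the Cauchy--Schwarz inequality, we obtain on $\mathcal B$
\[
G\geq f(|r|)\Big(\frac b2(1-\gamma')|r|^2-C'|r|\Big)-C|r|^2\,.
\]
The lemma follows because $f(|r|)\to+\infty$ as $|r|\to+\infty$.
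\end{proof}

\subsection{Return to position space}

\begin{proof}[Proof of Theorem~\ref{thm.rate}\,\textup{(i)}]
Let $0<\gamma<1$, and choose $\eta>0$ such that $\gamma'=\gamma/\sqrt{1-\eta}<1$. Set
\[
\phi_n=\min(\gamma b|r|^2/4,\,n)\,,\qquad u_n=e^{\phi_n}\psi\,,
\]
so that $|\nabla\phi_n|\leq\gamma b|r|/2$. By~\eqref{eq.hardy} and~\eqref{eq.polar}, there is $C_\eta>0$ such that
\[
\h(u_n,u_n)-E\|u_n\|^2\geq(1-\eta)\big\||v|u_n\big\|^2-C_\eta\|u_n\|^2\,.
\]
With~\eqref{eq.agmon}, this gives
\[
\langle p_nu_n,u_n\rangle\leq0\,,\qquad p_n=(1-\eta)|v|^2-|\nabla\phi_n|^2-C_\eta\,.
\]
The operators $p_n$, $e^{\phi_n}$, $\one_{\mathcal B}$ and $G$ are all multiplications by functions of $(r,L)$.

Take $C'=\sqrt{(C_\eta+1)/(1-\eta)}$ in Lemma~\ref{lem.region}. Then $p_n\geq1$ outside $\mathcal B$, and $p_n\geq-C(1+|r|)^2$ everywhere. Therefore
\[
\|u_n\|\leq C\big\|\one_{\mathcal B}\,(1+|r|)\,e^{\gamma b|r|^2/4}\psi\big\|\leq C''\|e^{\varepsilon G}\psi\|\,,
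\]
where the last step is Lemma~\ref{lem.region} with $\lambda=b/\varepsilon$. The right-hand side is finite by Lemma~\ref{lem.weight}, and it does not depend on $n$. By monotone convergence, $e^{\gamma b|r|^2/4}\psi\in L^2$. Since $\gamma<1$ is arbitrary, the $L^\infty$ bound follows from~\eqref{eq.sub}.
\end{proof}

\section{Optimality of the rate}\label{sec.lower}

We now prove Theorem~\ref{thm.rate}\,(ii). With the convention of Section~\ref{sec.twist},
\[
H=-\Delta-b\sum_jL_j+\frac{b^2}4|r|^2+V\,.
\]
Let $H\psi=E\psi$ and fix $s_0>b/4$. We call $s\geq s_0$ \emph{admissible} if $e^{s'|r|^2}\psi\in L^2$ for some $s'>s$. We have to show that $\psi=0$ when $s_0$ is admissible.

For $s\geq s_0$ and $R\geq1$, define $\phi$ on $[0,+\infty)$ by
\[
\phi(0)=\phi'(0)=0\,,\qquad\phi''(r)=2s\,\chi(r-R_0)\big(2-\chi(r/R)\big)\,,
\]
and set $\Phi=\sum_j\phi(r_j)$ and $R_1=R_0+1$. Then $0\leq\phi''\leq4s$ everywhere, $\phi''\geq2s$ on $[R_1,+\infty)$, and $\phi''=2s$ near infinity. In particular, $\Phi$ is convex and $\Phi\leq2s|r|^2$.

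\begin{lemma}\label{lem.virial}
There exists $C_*$ such that, for all admissible $s$ and all $R\geq1$, the function $u=e^\Phi\psi$ satisfies $\||r|u\|\leq C_*\|u\|$.
\end{lemma}

\begin{proof}
The equation, the Caccioppoli inequality and~\eqref{eq.hardy} give
\[
\|\psi\|_{H^2(B(X,1))}\leq C(1+|r|)^2\|\psi\|_{L^2(B(X,2))}\,.
\]
For fixed $s$ and $R$, we have $\Phi=s|r|^2+O(1+|r|)$. Since $s$ is admissible, $(1+|r|^2)^ku\in H^2(\R^{3N})$ for all $k$. By density and~\eqref{eq.hardy}, this justifies the integrations by parts below. From now on, the constants do not depend on $s$ and $R$.

The vector potential is orthogonal to $\nabla\Phi$, so that
\begin{equation}\label{eq.conj}
\big(H-E-|\nabla\Phi|^2\big)u+2\mathcal Du=0\,,\qquad\mathcal D=\nabla\Phi\cdot\nabla+\tfrac12\Delta\Phi\,.
\end{equation}
The operator $\mathcal D$ is antisymmetric and commutes with the $L_j$. Hence
\[
\Re\langle u,\mathcal Du\rangle=\Re\langle L_ju,\mathcal Du\rangle=0\,.
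\]
With $P=b^2|r|^2/4-|\nabla\Phi|^2+V$, which is in $W^{1,1}_{\mathrm{loc}}$, we also have
\begin{align*}
2\Re\langle-\Delta u,\mathcal Du\rangle&=2\int\Phi''(\nabla u,\nabla\bar u)-\frac12\int(\Delta^2\Phi)|u|^2\,,\\
2\Re\langle Pu,\mathcal Du\rangle&=-\int(\nabla\Phi\cdot\nabla P)|u|^2\,.
\end{align*}
We pair~\eqref{eq.conj} with $2\mathcal Du$, take the real part, and drop the non-negative terms $4\|\mathcal Du\|^2$ and $2\int\Phi''(\nabla u,\nabla\bar u)$. This yields
\begin{equation}\label{eq.virial}
\int\sum_j\Theta(r_j)|u|^2\leq\int\Big(\frac12\Delta^2\Phi+\nabla\Phi\cdot\nabla V\Big)|u|^2\,,
\end{equation}
where $\Theta(r)=\phi'(r)\big(2\phi'(r)\phi''(r)-b^2r/2\big)$.

Let us bound $\Theta$ from below. Set $\beta=1-b^2/(16s_0^2)$, which is positive because $s_0>b/4$. For $r\geq2R_1/\beta$, we have $\phi'\geq2s(r-R_1)\geq sr$ and
\[
2\phi'\phi''-b^2r/2\geq8s^2(\beta r-R_1)\geq4\beta s^2r\,.
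\]
For smaller $r$, we have $\Theta\geq-Cs$. Thus $\Theta(r)\geq4\beta s^3r^2-Cs^3$ for all $r$.

We turn to the right-hand side of~\eqref{eq.virial}. The derivatives of $\phi$ of orders $2$, $3$ and $4$ are $O(s)$, and $\phi=0$ on $[0,1]$. So $|\Delta^2\Phi|\leq Cs$. The gradient of $\rho\mapsto\phi(|\rho|)$ is $4s$-Lipschitz and vanishes at the nuclei. So $|\nabla\Phi\cdot\nabla V|\leq CsV^\sharp$. Finally, pairing~\eqref{eq.conj} with $u$ and using~\eqref{eq.coercive}, we get
\[
T[u]\leq C\|u\|^2+Cs^2\big\||r|u\big\|^2\,.
\]
With~\eqref{eq.hardy}, inequality~\eqref{eq.virial} becomes
\[
4\beta s^3\big\||r|u\big\|^2\leq Cs^3\|u\|^2+Cs^2\|u\|\,\big\||r|u\big\|\,.
\]
Since $s\geq s_0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.rate}\,\textup{(ii)}]
Let $s$ be admissible. By Lemma~\ref{lem.virial}, $\|\one_{|r|>2C_*}u\|\leq\frac12\|u\|$, and so
\[
\|e^\Phi\psi\|\leq2\|\one_{|r|\leq2C_*}e^\Phi\psi\|\leq2e^{8sC_*^2}\|\psi\|\,.
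\]
Let $w=\sum_j(r_j-R_1)_+^2$. As $R\to\infty$, $\Phi$ converges pointwise to a function which is at least $2sw$. Fatou's lemma gives
\begin{equation}\label{eq.iterate}
\|e^{2sw}\psi\|\leq2e^{8sC_*^2}\|\psi\|\,.
\end{equation}
Since $w=|r|^2+O(1+|r|)$, this shows that $3s/2$ is admissible.

If $s_0$ is admissible, then~\eqref{eq.iterate} holds for arbitrarily large $s$. Therefore $\psi=0$ on the non-empty open set $\{w>4C_*^2\}$. The singular set of $V$ is a finite union of affine subspaces of codimension three, so its complement is connected. On this complement, $\psi$ solves an elliptic equation with analytic coefficients and is real analytic. Hence $\psi=0$.
\end{proof}

\appendix

\section{Separation of charges}\label{sec.A}

The following lemma says that a neutral system of point charges with a large Kantorovich norm has, in some direction, a well separated charged cluster.

\begin{lemma}\label{lem.cluster}
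Let $\nu=\sum_{i=1}^n\nu_i\delta_{p_i}$, where $p_i\in\R^2$, $\sum\nu_i=0$ and $\|\nu\|_*>0$. There exist a unit vector $e$, a number $\ell\geq c\|\nu\|_*$, and a partition of $\{1,\dots,n\}$ into classes, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|e\cdot(p_i-p_j)|<\ell/2$ if $i$ and $j$ are in the same class;
\item $|e\cdot(p_i-p_j)|\geq\ell$ if they are in different classes;
\item $\sum_{i\in I}\nu_i\neq0$ for at least one class $I$.
\end{enumerate}
The constant $c>0$ depends only on $n$ and $\sum|\nu_i|$.
\end{lemma}

\begin{proof}
For $\delta\geq0$, let $\Gamma_\delta$ be the graph in which $i$ and $j$ are joined when $|p_i-p_j|\leq\delta$. Let $\delta_*$ be the smallest $\delta$ for which every component of $\Gamma_\delta$ has total charge zero. The components of $\Gamma_{\delta_*}$ have diameter at most $n\delta_*$, so that
\[
0<\|\nu\|_*\leq n\delta_*\sum_i|\nu_i|\,.
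\]

Set $\kappa=1/(2n^2)$. There are fewer than $n^2$ distances $|p_i-p_j|$ with $i<j$. Hence, for some $\delta=\kappa^m\delta_*$ with $0\leq m<n^2$, none of them lies in $[\kappa\delta,\delta)$. Since $2\kappa<1$, the relation $|p_i-p_j|<\kappa\delta$ is an equivalence relation. Its classes are the components of $\Gamma_{\kappa\delta}$. As $\kappa\delta<\delta_*$, property (iii) holds.

For a non-zero vector $p$, the proportion of unit vectors $e$ with $|e\cdot p|<n^{-2}|p|$ is $\frac2\pi\arcsin(n^{-2})\leq n^{-2}$. So there exists $e$ such that
\[
|e\cdot(p_i-p_j)|\geq n^{-2}|p_i-p_j|\qquad\text{for all }i,j\,.
\]
Properties (i) and (ii) now hold with $\ell=n^{-2}\delta=2\kappa\delta$, and $\ell\geq2\kappa^{n^2}\delta_*\geq c\|\nu\|_*$.
\end{proof}

\end{document}
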